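# Limiting distributions for singular values of softmax attention matrices at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $p\times n$ softmax attention matrix built from independent Gaussian queries and keys in $\mathbb R^d$ at inverse temperature $\beta$. Its limiting singular value distribution is known for fixed $\beta$. The scale $\beta\asymp\sqrt{\log n}$, where attention becomes selective, was left open by Hayase, Collins and Karakida. This paper finds the limit on that scale and beyond it, for every head dimension of order at least $\log^2 n$. The limits form a family indexed by $\alpha=\lim\sqrt{2\log n}/\beta$, $\kappa=\lim\sqrt{2/d}\,\log n$ and $\gamma=\lim p/n$. It has a Marčenko–Pastur phase ($\alpha\ge2$), a stable phase ($1\le\alpha<2$) and a Poisson–Dirichlet phase ($\alpha<1$). Independent scores give the right answer when $\kappa=0$, while log-normal weights appear when $\kappa>0$. If $d=o(\log^2n)$, all but a vanishing fraction of the singular values tend to zero at every temperature. We also show that, for $\kappa=0$, rank collapse ends at the sharp threshold $\beta=(2-\sqrt2)\sqrt{\log n}$.

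Our proofs combine a moment expansion over trees with Poisson approximation and Gaussian hypercontractivity.

*MSC:* Primary 60B20; secondary 60G55, 60G70, 68T07.

*Keywords:* attention matrix, limiting spectral distribution, method of moments, random energy model, rank collapse.

## 1. Introduction

Consider independent standard Gaussian vectors $\mathbf q_1,\dots,\mathbf q_p$ (the queries) and $\mathbf k_1,\dots,\mathbf k_n$ (the keys) in $\mathbb R^d$. For $\beta>0$, the scores and the attention matrix $\mathbf A=(A_{ij})$ are

$$
S_{ij}=\frac{\langle \mathbf q_i,\mathbf k_j\rangle}{\sqrt d},\qquad A_{ij}=\frac{e^{\beta S_{ij}}}{e^{\beta S_{i1}}+\dots+e^{\beta S_{in}}}.
$$

For $p=n$ this is an unmasked transformer head [23] with orthonormal input tokens and Gaussian initial weights. We write $s_1\ge\dots\ge s_p$ for singular values, padded with zeros if $p>n$. The empirical spectral distribution (ESD) of a symmetric matrix $\mathbf M$ is $F_{\mathbf M}$. The parameters $p,d,\beta$ depend on $n$, and our main regime is

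$$
\frac pn\to\gamma\in(0,\infty),\qquad \frac{\sqrt{2\log n}}{\beta}\to\alpha\in[0,\infty],\qquad \frac{\sqrt2\,\log n}{\sqrt d}\to\kappa\in[0,\infty). \tag{C}
$$

When $\alpha=\infty$, we include in (C) the conditions $\beta\to\infty$ and $\beta^2\log d/\log n\to\infty$. Both are automatic for $\alpha<\infty$. If $p\asymp n$ and $d\ge n^\varepsilon$, every sequence $\beta\to\infty$ therefore satisfies (C) along subsequences.

For fixed $\beta$ the spectrum is well understood. Nait Saada, Naderi and Tanner [19] compared $\mathbf A$ with the Markov matrices with iid weights of [4]. They identified the gap between $s_1$ and $s_2$ as the cause of *rank collapse in width*. Hayase, Collins and Karakida [12] took the dependence of the scores into account. For $p=n\asymp d$, they proved that $\sqrt n\,\mathbf A$ has the same limiting singular value distribution as

$$
n^{-1/2}\Big(\beta\,\mathbf S+\sqrt{e^{\beta^2}-1-\beta^2}\;\mathbf Z\Big), \tag{1.1}
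$$

where $\mathbf Z$ is an independent standard Gaussian matrix. Jerschow [16] excluded outliers other than $s_1$, and [13] treats several heads. Singular value bounds under an isotropic score geometry are given in [17].

Much less is known about the spectrum when $\beta$ grows. Given its query, a single row of $\mathbf A$ is the Gibbs measure of a random energy model [10], whose transitions at $\alpha=2$ and $\alpha=1$ are classical [3, 6]. Giorlandino and Goldt [11] used this model to single out the scale $\sqrt{\log n}$. Attention weights and outputs for long contexts are studied in [7, 8, 24]. The singular values, however, depend on all rows jointly, and the rows share the same keys. The authors of [12] give heuristic evidence that (1.1) breaks down at $\beta\asymp\sqrt{\log n}$, and they state the rigorous treatment of this scale as an open problem.

For matrices with independent heavy-tailed weights, limiting laws were found in [2] without normalization and in [5, 14] with row normalization. These results do not apply here. When $d\asymp\log^2 n$, the $pn$ scores are functions of only $O(n\log^2n)$ independent variables.

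### About this paper

We solve the problem of [12]. Theorem 2.1 gives the scale and the limiting law of the singular values throughout (C), including the critical values $\alpha=1,2$. Theorem 2.3 shows that $\log^2n$ is the critical order of the head dimension. Theorem 2.4 locates the end of rank collapse.

Section 3 sets up the moment method, and Section 4 evaluates the expectations that it requires. Section 5 completes the proof of Theorem 2.1. Sections 6 and 7 prove the other two theorems.

## 2. Main results

### 2.1. The family of limiting laws

Let $\varphi$ and $\Phi$ be the density and distribution function of $G\sim N(0,1)$, and let $\bar\Phi=1-\Phi$. Define $t=t_n$ by $n\bar\Phi(t)=1$, so that $t\sim\sqrt{2\log n}$ and $n\varphi(t)\sim t$. Put

$$
z_s(\beta)=n\,\mathbb E\big[e^{s\beta(G-t)};\,G\le t\big]=n\,e^{s^2\beta^2/2-s\beta t}\,\Phi(t-s\beta).
$$

Let $\zeta,\xi$ be standard normal and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process, all independent. Set

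$$
U=e^{\tau\zeta},\qquad W=e^{\sigma\xi-\sigma^2/2}.
$$

The constants $\tau,\sigma$, the scale $b_n$ and the limiting row $\mathbf a=(a_j)_{j\ge1}$ are as follows.

| Range | $b_n$ | $\tau$ | $\sigma$ | $a_j$ |
|---|---|---|---|---|
| $\alpha=0$ | $1$ | $0$ | $\kappa$ | $\mathbf 1_{\{j=1\}}$ |
| $0<\alpha<1$ | $1$ | $0$ | $\kappa$ | $\Gamma_j^{-1/\alpha}/\sum_l\Gamma_l^{-1/\alpha}$ |
| $1\le\alpha<2$ | $1/z_1(\beta)$ | $\kappa(\alpha-1)/\alpha^2$ | $\kappa$ | $U\,\Gamma_j^{-1/\alpha}$ |
| $2\le\alpha\le\infty$ | $\sqrt{z_2(\beta)}/z_1(\beta)$ | $\kappa/\alpha^2$ | $4\kappa/\alpha^2$ | not needed |

The limiting laws need not have finite moments, so we describe them through a truncation level $M>1$. For $\alpha<2$ and positive integers $m_1,\dots,m_s$, define

$$
c_M(m_1,\dots,m_s)=\mathbb E\Big[\sum_{j_1,\dots,j_s\text{ distinct}}a_{j_1}^{2m_1}\cdots a_{j_s}^{2m_s};\ \|\mathbf a\|\le M\Big], \tag{2.1}
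$$

where $\|\cdot\|$ is the Euclidean norm. For $\alpha\ge2$, let $c_M(m_1,\dots,m_s)=\mathbb E[U^{2s};|\zeta|\le M]$ if all arguments equal $1$, and let $c_M=0$ otherwise.

A *closed walk* of order $k$ is a sequence $(i_1,j_1,\dots,i_k,j_k)$ of alternating row and column indices. Its edges are $(i_1,j_1),(i_2,j_1),(i_2,j_2),\dots,(i_1,j_k)$. Its *skeleton* is the simple bipartite graph obtained by merging repeated edges.

Let $\mathcal T_k$ be the set of closed walks whose skeleton is a tree, up to relabelling of rows and of columns. Such a walk $\omega$ uses each edge $e$ an even number $2m_e$ of times. With $r(\omega)$ the number of its row vertices, put

$$
\mu_k^M=\sum_{\omega\in\mathcal T_k}\gamma^{r(\omega)-1}\prod_{\text{rows }i}c_M(m_e:e\ni i)\prod_{\text{columns }j}\mathbb E\big[W^{\deg j};\,|\xi|\le M\big]. \tag{2.2}
$$

Degrees are taken in the skeleton. Our main result is the following.

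**Theorem 2.1.** *For each $M>1$, the numbers $\mu_k^M$ are the moments of a unique law $H^M$ on $[0,\infty)$. As $M\to\infty$, these laws converge weakly to a law $H_{\alpha,\kappa,\gamma}\ne\delta_0$. Under (C), the ESD of $b_n^{-2}\mathbf A\mathbf A'$ converges weakly in probability to $H_{\alpha,\kappa,\gamma}$.*

Several members of the family have a simpler description.

**Proposition 2.2.**

1. *For $\alpha\ge2$, $H_{\alpha,0,\gamma}$ is the Marčenko–Pastur law with ratio $\gamma$.*
2. *For $\alpha<1$, all moments of $H_{\alpha,\kappa,\gamma}$ are finite and are given by (2.2) with $M=\infty$. In particular,*
$$
\mu_1=1-\alpha,\qquad \mu_2=(1-\alpha)(1-2\alpha/3)+\gamma(1-\alpha)^2e^{\kappa^2}. \tag{2.3}
$$
3. *The law $H_{0,\kappa,\gamma}$ gives mass $\gamma^{-1}\mathbb E[e^{-\gamma W}(\gamma W)^l/l!]$ to each integer $l\ge1$. Its remaining mass is at $0$.*

For $\alpha\ge2$ we have
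$$b_n^2\sim n^{-1}e^{\beta^2}\Phi(t-2\beta).$$
For $1\le\alpha\le2$ we have $b_n=n^{-(1-1/\alpha)^2+o(1)}$, and $b_n^2=o(e^{\beta^2}/n)$ whenever $\alpha<2$. As $\beta\to\infty$, the model (1.1) predicts a Marčenko–Pastur law on the scale $e^{\beta^2}/n$. This prediction is therefore correct exactly when $t_n-2\beta\to+\infty$.

For $\kappa=0$ and $0<\alpha<2$, formula (2.2) is also the tree formula for iid weights of tail index $\alpha$, the setting of [2, 5]. By (2.3), the law changes with $\kappa$. The reason is that a key of slightly larger norm attracts more queries, by the factor $W$. This mechanism is known as hubness in nearest neighbour search [21]. When $\kappa=\infty$ it destroys the bulk.

**Theorem 2.3.** *Suppose that $p/n\to\gamma\in(0,\infty)$ and $d=o(\log^2n)$. Then $F_{\mathbf A\mathbf A'}\to\delta_0$ weakly in probability, for every sequence $\beta=\beta_n>0$.*

Since $b_n\to0$ for $\alpha\ge1$, the only one of these regimes with a positive fraction of singular values of order one is $\alpha<1$, $\kappa<\infty$.

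### 2.2. An application to rank collapse

Following [19], we measure rank collapse by a stable rank. That of $\mathbf A\mathbf A'$ is $\operatorname{sr}=\sum_ls_l(\mathbf A)^4/s_1(\mathbf A)^4$. Put

$$
\eta(\alpha)=\min\Big\{\frac12-\frac1{\alpha^2},\ 1-\frac{2\sqrt2}{\alpha}+\frac1{\alpha^2}\Big\}.
$$

**Theorem 2.4.** *Assume (C). The following limits hold in probability.*

1. *Let $\alpha>1+\sqrt2$. Then $s_2(\mathbf A)\to0$. If $\kappa=0$, then $\operatorname{sr}\to1$. If $d\ge n^{1-o(1)}$, then $\log s_2(\mathbf A)/\log n\to-\eta(\alpha)$.*
2. *Let $\alpha<1+\sqrt2$. Then $s_l(\mathbf A)\ge1-o_{\mathbb P}(1)$ for every fixed $l$, and $\operatorname{sr}\to\infty$.*

The borderline $\alpha=1+\sqrt2$, which we do not treat, corresponds to $\beta\sim(2-\sqrt2)\sqrt{\log n}$. It lies inside the Marčenko–Pastur phase. Moreover, for $d\asymp n$, the ratio $s_2(\mathbf A)/b_n$ grows like a power of $n$ when $1+\sqrt2<\alpha<2+2\sqrt2$. So the absence of outliers proved in [16] fails well before the bulk changes.

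## 3. Method of moments for $\mathbf A$

Assume (C) and put $\mathbf B=\mathbf A/b_n$, with rows $\mathbf B_i$. We use the notation

$$
\theta_i=\frac{\mathbf q_i}{\|\mathbf q_i\|},\qquad \beta_i=\frac{\beta\|\mathbf q_i\|}{\sqrt d},\qquad \zeta_i=\frac{\|\mathbf q_i\|^2-d}{\sqrt{2d}},\qquad \xi_j=\frac{\|\mathbf k_j\|^2-d}{\sqrt{2d}},
$$

$$
G_{ij}=\langle\theta_i,\mathbf k_j\rangle,\qquad y_{ij}=t(G_{ij}-t),\qquad x_{ij}=e^{\beta_iy_{ij}/t}.
$$

Then $A_{ij}=x_{ij}/\sum_lx_{il}$. Given the queries, the columns of $(G_{ij})$ are iid Gaussian vectors with unit variances and correlations $\langle\theta_i,\theta_{i'}\rangle$. Condition (C) gives $t/\beta\to\alpha$, $t^2/\sqrt{2d}\to\kappa$ and $d\ge c\log^2n$.

A quantity is *negligible* if it is $O(n^{-c})$ for every $c$. Recall the spherical cap bound $\mathbb P(\langle\theta_1,e\rangle>x)\le e^{-dx^2/2}$, for unit vectors $e$ and $x\ge0$. Let $\delta_n=d^{-1/8}$. The cap bound and chi-square concentration show that, outside an event of negligible probability,

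$$
|\langle\theta_i,\theta_{i'}\rangle|\le\delta_n\ \ (i\ne i'),\qquad \big|\|\mathbf q_i\|^2/d-1\big|\le\delta_n,\qquad \big|\|\mathbf k_j\|^2/d-1\big|\le\delta_n \tag{3.1}
$$

for all indices. If $G,G'$ are jointly standard normal with correlation at most $\delta_n$, then for $u>0$,

$$
\mathbb P(G>u,G'>u)\le\mathbb P(G+G'>2u)\le e^{-u^2/(1+\delta_n)}. \tag{3.2}
$$

### Outline of the proof of Theorem 2.1

We replace $\mathbf B$ by a truncated matrix $\mathbf D$ and expand $\operatorname{tr}(\mathbf D\mathbf D')^k$ over closed walks. Sums over walks with a tree skeleton go back to Zakharevich [25] for independent entries. Heiny and Yao [14] used them for independent self-normalized rows, with one joint moment attached to each row vertex, and we use that form.

Two further steps are needed because our rows are dependent. On a tree, we show that the dependence acts only through the norms of the keys, which produces $W$. We then show that the other walks do not contribute. For $\alpha<2$ this follows from a bound on short cycles of large scores. For $\alpha\ge2$ we split the entries by Hermite degree, as is done for kernel matrices in [9, 18], with a cutoff that may grow with $n$.

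### 3.1. A perturbation bound

Let $\mathcal L(\mathbf M,\mathbf N)$ be the Lévy distance between the empirical singular value distributions of two $p\times n$ matrices. The rank inequality and the Hoffman–Wielandt inequality [1, Appendix A] give the following.

**Lemma 3.1.** *Suppose that $\mathbf M-\mathbf N$ is the sum of a matrix of rank at most $\varepsilon p$ and a matrix whose rows have norm at most $\varepsilon$. Then $\mathcal L(\mathbf M,\mathbf N)\le\varepsilon+\varepsilon^{2/3}$.*

Exceptional rows can be put into the low rank part. So if the row norms of $\mathbf M-\mathbf N$ are identically distributed, it suffices that one of them is small in probability.

### 3.2. Self-normalized rows

The points $\{y_{ij}\}_{j\le n}$ converge on $(-\infty,\infty]$ to a Poisson process $\mathcal P$ with intensity $e^{-y}dy$, which we realize as $\{-\log\Gamma_j\}$. For $\alpha<2$ and a configuration $\mathbf y=\{y_1>y_2>\cdots\}$, let $\Psi(\zeta,\mathbf y)$ be the sequence $\mathbf a$ of the table with $\Gamma_j$ replaced by $e^{-y_j}$. For $\alpha\ge2$, put

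$$
f_i(g)=z_2(\beta_i)^{-1/2}\,e^{\beta_i(g-t)}\,\mathbf 1_{\{g\le t\}}.
$$

The next lemma is a form of the classical results in [3, 6] that keeps track of $\|\mathbf q_i\|$.

**Lemma 3.2.**

1. *Let $\alpha<2$, and condition on a sequence of queries with $\zeta_i\to\zeta\in\mathbb R$. Replace a fixed number of the $y_{ij}$ by constants that converge in $[-\infty,\infty)$, with distinct finite limits. Let $\mathbf y$ be the union of $\mathcal P$ and these finite limits. Then the point process $\{y_{ij}\}_j$ and the decreasing rearrangement of $\mathbf B_i$ converge jointly in law to $\mathbf y$ and $\Psi(\zeta,\mathbf y)$, the latter in $\ell^2$.*
2. *Let $\alpha\ge2$. Then $z_2(\beta_i)\to\infty$ uniformly for bounded $\zeta_i$, and $\|\mathbf B_i-e^{\tau\zeta_i}(f_i(G_{ij}))_j\|\to0$ in probability.*

*Proof.* First let $\alpha>0$, and keep $\zeta_i$ bounded. Then $\beta_i/t\to1/\alpha$. For $s>\alpha$, Mills' ratio gives

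$$
n\,\mathbb E[x_{ij}^s;\,y_{ij}\le-R\mid\mathbf q_i]\to\frac{e^{-(s/\alpha-1)R}}{s/\alpha-1}.
$$

The right side vanishes as $R\to\infty$. Hence the ranked $x_{ij}$ converge in $\ell^s$ to $(e^{y_j/\alpha})_j$, jointly with the point process. Taking $s=1$ proves the lemma for $0<\alpha<1$.

For $s\le\alpha$, Fatou's lemma gives $z_s(\beta_i)\to\infty$. The sum of the $x_{ij}^s$ with $y_{ij}\le0$ has mean $z_s(\beta_i)+O(1)$ and variance at most $z_s(\beta_i)$. The sum of the other terms is tight. Therefore

$$
z_s(\beta_i)^{-1}\sum_jx_{ij}^s\to1\quad\text{in probability}. \tag{3.3}
$$

Write $z_s(\beta)=ne^{-t^2/2}e^{\Lambda(t-s\beta)}$, where $\Lambda(u)=u^2/2+\log\Phi(u)$. We have $\Lambda'(u)=u_++O(1)$ on $\mathbb R$. Also $\beta_i-\beta=(1+o(1))\beta\zeta_i/\sqrt{2d}\to0$. It follows that, uniformly for bounded $\zeta_i$,

$$
\log\frac{z_s(\beta_i)}{z_s(\beta)}=-\kappa\,\frac s\alpha\Big(1-\frac s\alpha\Big)_+\zeta_i+o(1). \tag{3.4}
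$$

For $1\le\alpha<2$, (3.3) and (3.4) give $\mathbf B_i=(e^{\tau\zeta_i}+o_{\mathbb P}(1))(x_{ij})_j$. Convergence in $\ell^2$ then proves the claim. For $\alpha\ge2$ they give
$$\mathbf B_i=(e^{\tau\zeta_i}+o_{\mathbb P}(1))\,z_2(\beta_i)^{-1/2}(x_{ij})_j.$$
The coordinates with $y_{ij}>0$ contribute $o_{\mathbb P}(1)$ to the norm, and $\zeta_i$ is tight. This proves part 2.

Finally let $\alpha=0$, and let $y_{(1)}>y_{(2)}>\cdots$ be the ranked points. Then
$$
\sum_{l\ge2}e^{\beta_i(y_{(l)}-y_{(1)})/t}\le e^{-(\beta_i/t-2)(y_{(1)}-y_{(2)})}\sum_{l\ge2}e^{2(y_{(l)}-y_{(1)})}.
$$
The last sum is tight by the case $\alpha=1/2$, so the right side tends to zero in probability. ∎

## 4. Calculation of the walk expectations

Fix $M>1$. Constants may depend on $M$, on the graph under consideration and on the level $R$ introduced below.

### 4.1. Trees and cycles

**Lemma 4.1.** *Given the norms of all queries and keys, the variables $G_{ij}$ on the edges of a forest are independent. The density of $G_{ij}$ is $\varphi(g)\,\ell_d(\xi_j,g)$, where*

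$$
\sup_{|\xi|\le M,\ g\in\mathbb R}\Big|\ell_d(\xi,g)-\frac{\varphi(\xi-g^2/\sqrt{2d})}{\varphi(\xi)}\Big|\to0. \tag{4.1}
$$

*In particular, $\ell_d\le C$ for $|\xi|\le M$.*

*Proof.* Given its norm and all other vectors, the direction of a leaf is uniform. The law of its angle with its neighbour thus does not depend on the other vectors. Removing leaves one at a time proves independence.

Let $\chi_d$ be the chi-square density with $d$ degrees of freedom. The pair $(G_{ij},\|\mathbf k_j\|^2)$ has density $\varphi(g)\chi_{d-1}(s-g^2)$. Hence $\ell_d=\chi_{d-1}(s-g^2)/\chi_d(s)$ with $s=d+\sqrt{2d}\,\xi$. The uniform local central limit theorem gives (4.1). ∎

For $R>0$, let $w_{ij}=\mathbf 1\{y_{ij}>-R,\ |\xi_j|\le M\}$.

**Lemma 4.2.** *For a connected simple bipartite graph with $v$ vertices, $\mathbb E\prod_ew_e=O(n^{1-v})$. If the graph contains a cycle, the bound is $o(n^{1-v})$.*

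*Proof.* Integrating $w_{ij}$ over either endpoint gives at most $C/n$, uniformly in the other endpoint. For the integral over the query this uses Lemma 4.1. Keeping only a spanning tree proves the first claim.

If there is a cycle, keep a spanning tree and one more edge. Integrating out leaves reduces the problem to a cycle of length $2l\ge4$. Let $T$ be the integral operator with kernel $w$ between the two Gaussian $L^2$ spaces. Schur's test gives $\|T\|\le C/n$. By (3.1) and (3.2) with $u=t-R/t$,
$$
\operatorname{tr}(TT^*)^2=\mathbb E\big[\mathbb E[w_{11}w_{21}\mid\mathbf q_1,\mathbf q_2]^2\big]\le n^{-4+o(1)}.
$$
The expectation for the cycle is therefore
$$\operatorname{tr}(TT^*)^l\le\|T\|^{2l-4}\operatorname{tr}(TT^*)^2\le n^{-2l+o(1)}.\qquad∎$$

### 4.2. The case $\alpha<2$

Define
$$D_{ij}=B_{ij}\,w_{ij}\,\mathbf 1\{\|\mathbf B_i\|\le M\}.$$
Let $c_{M,R}$ be given by (2.1), with the sum restricted to indices $j$ such that $\Gamma_j<e^R$.

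**Proposition 4.3.** *Consider a bipartite multigraph with $v$ vertices, $h$ components and no isolated vertex. Then $n^{v-h}\,\mathbb E\prod_eD_e$, with edges counted with multiplicity, is bounded. It tends to zero unless the skeleton is a forest. For a forest with edge multiplicities $2m_e$, it tends to*

$$
\prod_{\text{rows }i}c_{M,R}(m_e:e\ni i)\prod_{\text{columns }j}\mathbb E\big[W^{\deg j};|\xi|\le M\big]. \tag{4.2}
$$

*Proof.* We have $0\le D_e\le Mw_e$, and the $w_e$ of different components are independent. The first two claims follow from Lemma 4.2.

Consider a forest with row set $I$, column set $J$ and edge set $E$, so that $|E|=v-h$. Let $\mathcal E$ be the event that $w_e=1$ for all $e\in E$. For fixed $y$ we have $(t+y/t)^2/\sqrt{2d}\to\kappa$ and $n\varphi(t+y/t)/t\to e^{-y}$. The latter sequence is bounded by $Ce^{-y}$.

Restrict the law of $((\zeta_i),(\xi_j),(y_e)_{e\in E})$ to $\mathcal E$ and multiply it by $n^{|E|}$. By Lemma 4.1, the result converges weakly to the finite measure with density

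$$
\prod_{i\in I}\varphi(\zeta_i)\ \prod_{j\in J}\varphi(\xi_j)\,e^{(\kappa\xi_j-\kappa^2/2)\deg j}\,\mathbf 1_{\{|\xi_j|\le M\}}\ \prod_{e\in E}e^{-y_e}\mathbf 1_{\{y_e>-R\}}. \tag{4.3}
$$

In particular, $\mathbb P(\mathcal E)\asymp n^{-|E|}$. So (3.1) holds with conditional probability tending to one given $\mathcal E$. It remains to describe the other entries of the rows in $I$.

Let $(i,j)\in(I\times J)\setminus E$. Adding this edge either creates a cycle or joins two components. In both cases Lemma 4.2 gives $\mathbb P(\mathcal E,\,y_{ij}>-R')=o(n^{-|E|})$ for every $R'\ge R$. Thus $y_{ij}\to-\infty$ in probability given $\mathcal E$.

The keys outside $J$ are independent of all vectors in the forest. Given queries satisfying (3.1), the vectors $(y_{il})_{i\in I}$, $l\notin J$, are iid. By (3.2), for $i\ne i'$ and every $R'$,
$$n\,\mathbb P(y_{il}>-R',\,y_{i'l}>-R')\to0.$$
Taking Laplace functionals, we see that the processes $\{y_{il}\}_{l\notin J}$ converge to independent copies $\mathcal P_i$ of $\mathcal P$.

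By Lemma 3.2, the rows in $I$ now converge jointly to
$$\Psi\big(\zeta_i,\ \mathcal P_i\cup\{y_e:e\ni i\}\big),\qquad i\in I.$$
Their norms equal $M$ with probability zero, and the $D_e$ are bounded. We may therefore pass to the limit in the expectation.

The integral against (4.3) factorizes over rows and columns. The column factors are those in (4.2). For a row of degree $s$, we use Mecke's formula
$$
\int\mathbb E\,F\big(y_1,\dots,y_s;\mathcal P\cup\{y_1,\dots,y_s\}\big)\prod_ue^{-y_u}dy_u=\mathbb E\sum_{y_1,\dots,y_s\in\mathcal P\text{ distinct}}F(y_1,\dots,y_s;\mathcal P).
$$
It identifies the row factor as $c_{M,R}(m_e:e\ni i)$. ∎

### 4.3. The case $\alpha\ge2$

All estimates in this subsection are uniform over $|\zeta_i|\le M$. Norms of functions of $g$ refer to $N(0,1)$. We need three properties of $f_i$.

* By its definition and Lemma 3.2, $n\|f_i\|_2^2=1$ and $\|f_i\|_\infty\to0$.
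* The density $nf_i^2\varphi$ is that of $N(2\beta_i,1)$ conditioned to be at most $t$. Under it, $g=\min(2\beta_i,t)+O_{\mathbb P}(1)$. Hence $g^2/\sqrt{2d}\to\sigma$ in probability.
* Since $(2\beta_i-t)_+=o(\beta)$,
$$
\sqrt n\,\|f_i\|_{3/2}\le e^{-\beta_i^2/4}\,\Phi(t-2\beta_i)^{-1/2}=e^{-\beta^2/4+o(\beta^2)}. \tag{4.4}
$$

By (C), we can choose integers $N=o(\beta^2)$ with $N\log d/\log n\to\infty$. Write $f_i=f_i^-+f_i^+$, where $f_i^-$ is the projection on Hermite polynomials of degree less than $N$.

Gaussian hypercontractivity [15, Chapter 5] gives $\|f_i^-\|_2\le2^{N/2}\|f_i\|_{3/2}$ and $\|f_i^-\|_s\le(s-1)^{N/2}\|f_i^-\|_2$ for $s\ge2$. With (4.4), this yields

$$
\sqrt n\,\|f_i^-\|_s\to0\qquad\text{for every fixed }s<\infty. \tag{4.5}
$$

Now define
$$D_{ij}=e^{\tau\zeta_i}f_i^+(G_{ij})\,\mathbf 1\{|\zeta_i|\le M,\ |\xi_j|\le M\}.$$

**Proposition 4.4.** *The conclusions of Proposition 4.3 hold for this matrix, with $c_M$ in place of $c_{M,R}$.*

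*Proof.* The entry $D_{ij}$ depends only on $\mathbf q_i$ and $\mathbf k_j$. Different components are thus independent, and we may assume that the graph is connected. By (4.5), every moment of $D_{ij}$ is bounded. By Markov's inequality, there is also a sequence $\varepsilon_n\to0$ for which $\mathbb P(|D_{ij}|>\varepsilon_n)$ is negligible.

*Graphs with an edge of multiplicity one.* Let $T$ be the integral operator with kernel $f_i^+(G_{ij})\mathbf 1_{\{|\zeta_i|\le M\}}$, and put $\rho=\langle\theta_1,\theta_2\rangle$. For the orthonormal Hermite polynomials we have $\mathbb E[H_l(G_{11})H_{l'}(G_{21})\mid\mathbf q_1,\mathbf q_2]=\rho^l\mathbf 1_{\{l=l'\}}$. So the kernel of $TT^*$ is at most $|\rho|^N$ in absolute value, and
$$
\|T\|^4\le\mathbb E\rho^{2N}=\frac{(2N-1)!!}{d(d+2)\cdots(d+2N-2)}\le\Big(\frac{2N}d\Big)^N\le d^{-N/3}.
$$
The last step uses $N=O(\log n)=O(\sqrt d)$. By the choice of $N$, the norm $\|T\|$ is negligible.

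Let $(i,j)$ have multiplicity one, and fix all vectors except $\mathbf q_i$ and $\mathbf k_j$. The other factors in $\prod_eD_e$ take the form $F(\mathbf q_i)F'(\mathbf k_j)$. The conditional expectation is then at most $\|T\|\,\|F\|_2\|F'\|_2$ in absolute value. By Hölder's inequality, $\mathbb E\prod_eD_e$ is negligible.

*Graphs with all multiplicities at least two.* Choose a spanning tree and keep two factors on each of its edges. Bound each of the $u\ge0$ remaining factors by $\varepsilon_n$. The error is negligible by the Cauchy–Schwarz inequality. Lemma 4.1 then bounds the expectation by $C\varepsilon_n^un^{1-v}$.

Only the case $u=0$ can contribute, and then the graph is a tree with all multiplicities two. By (4.1), (4.5) and the second property of $f_i$,
$$
n\,\mathbb E[D_{ij}^2\mid\zeta_i,\xi_j]=e^{2\tau\zeta_i}e^{\sigma\xi_j-\sigma^2/2}+o(1),
$$
uniformly for $|\zeta_i|,|\xi_j|\le M$. Conditional independence along the tree gives (4.2). ∎

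### 4.4. Mean and variance

In both cases, put $\widehat\mu_k=p^{-1}\operatorname{tr}(\mathbf D\mathbf D')^k$. A class of walks with $r$ rows and $s$ columns has $(1+o(1))p^rn^s$ members. Propositions 4.3 and 4.4 show that $\mathbb E\widehat\mu_k$ converges to (2.2). For $\alpha<2$, the coefficient $c_M$ is replaced by $c_{M,R}$, and we call the limit $\mu_k^{M,R}$.

Next, expand $\mathbb E\widehat\mu_k^2$ over pairs of walks. Two walks with a common vertex form a connected graph. Each such class contributes $O(p^{-2}n^vn^{1-v})=O(n^{-1})$. Vertex-disjoint walks contribute in the limit only if both skeletons are trees, and then (4.2) factorizes. Hence $\operatorname{Var}(\widehat\mu_k)\to0$.

## 5. Completion of the proof of Theorem 2.1

There are at most $k^{2k}$ classes of walks, so $\mu_k^M\le C^kk^{2k}$. This gives Carleman's condition on $[0,\infty)$, namely $\sum_k(\mu_k^M)^{-1/(2k)}=\infty$. The same holds for $\mu_k^{M,R}\le\mu_k^M$. By Section 4.4, $F_{\mathbf D\mathbf D'}$ converges weakly in probability to the unique law with the corresponding moments. We call it $H^M$ for $\alpha\ge2$ and $H^{M,R}$ for $\alpha<2$.

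Let $\mathbf B^M$ be obtained from $\mathbf B$ by setting to zero the columns with $|\xi_j|>M$ and certain rows. These are the rows with $\|\mathbf B_i\|>M$ if $\alpha<2$, and those with $|\zeta_i|>M$ if $\alpha\ge2$.

For $\alpha\ge2$, Lemma 3.2 and (4.5) show that a row of $\mathbf B^M-\mathbf D$ tends to zero in norm, in probability.

For $\alpha<2$, we have $\mu_k^{M,R}\uparrow\mu_k^M$ as $R\to\infty$. So $H^M$ exists and $H^{M,R}\to H^M$. The squared norm of row $i$ of $\mathbf B^M-\mathbf D$ is at most $\sum_jB_{ij}^2\mathbf 1_{\{y_{ij}\le-R\}}$. By Lemma 3.2, this converges in law to $\sum_ja_j^2\mathbf 1_{\{\Gamma_j\ge e^R\}}$, which vanishes as $R\to\infty$.

In both cases, Lemma 3.1 shows that the ESD of $\mathbf B^M(\mathbf B^M)'$ converges to $H^M$. Since $\|\mathbf B_i\|$, $\zeta_i$ and $\xi_j$ are tight,
$$
\lim_{M\to\infty}\limsup_{n\to\infty}\,p^{-1}\,\mathbb E\operatorname{rank}(\mathbf B-\mathbf B^M)=0.
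$$
By the rank inequality, $(H^M)$ is Cauchy in the Lévy metric, and its limit $H_{\alpha,\kappa,\gamma}$ is the limit of $F_{\mathbf B\mathbf B'}$.

Finally, $s_l(\mathbf B)\ge s_l(\mathbf B^M)$ for every $l$, and $\mu_1^M>0$ for large $M$. Therefore $H_{\alpha,\kappa,\gamma}\ne\delta_0$. ∎

### 5.1. Computation of the limiting moments

We prove Proposition 2.2. For $\alpha<1$ and for $\alpha\ge2$, each $\mu_k^M$ increases to a finite limit. By uniform integrability, these limits are the moments of $H_{\alpha,\kappa,\gamma}$.

If $\alpha\ge2$ and $\kappa=0$, then $U=W=1$. The sum (2.2) counts trees traversed twice, with weight $\gamma^{r-1}$. This gives the Marčenko–Pastur moments [1, Section 3.1].

If $0<\alpha<1$, then $\mathbf a$ has the Poisson–Dirichlet law with parameters $(\alpha,0)$. Its partition probabilities [20, Theorem 3.2] give
$$
c_M(m_1,\dots,m_s)=\frac{\alpha^{s-1}\,\Gamma(s)}{\Gamma(2m_1+\dots+2m_s)}\prod_{u=1}^s\frac{\Gamma(2m_u-\alpha)}{\Gamma(1-\alpha)}.
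$$
The same formula holds for $\alpha=0$, with $0^0=1$. The set $\mathcal T_2$ has three elements, and
$$\mu_1=c_M(1),\qquad \mu_2=c_M(2)+c_M(1,1)+\gamma\,c_M(1)^2\,\mathbb EW^2.$$
Since $\mathbb EW^2=e^{\kappa^2}$, this is (2.3).

If $\alpha=0$, only trees whose row vertices are all leaves contribute. These have a single column. As in the Poisson boundary case of [14], the walks with $r$ rows are counted by the Stirling numbers $S(k,r)$ of the second kind. Therefore
$$
\mu_k^M=\gamma^{-1}\,\mathbb E\Big[\sum_{r=1}^kS(k,r)(\gamma W)^r;\ |\xi|\le M\Big].
$$
The inner sum is the $k$-th moment of the Poisson law with mean $\gamma W$. This identifies $H^M$, and letting $M\to\infty$ proves part 3. ∎

## 6. Proof of Theorem 2.3 for small head dimension

Call a key *long* if $\|\mathbf k_j\|^2\ge d+\log n$. By Chebyshev's inequality, the expected fraction of long keys is at most $2d/\log^2n\to0$.

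Fix an integer $R$ and a row $i$. Its $R$ largest values $G_{ij}$ exceed $\sqrt{1.5\log n}$ with probability tending to one. Given $\mathbf q_i$, the variables $\|\mathbf k_j\|^2-G_{ij}^2$ are chi-square with $d-1$ degrees of freedom and are independent of $(G_{il})_l$. Since $\sqrt d=o(\log n)$, the $R$ selected keys are all long with probability tending to one.

The matrix that keeps only the $R$ largest entries of each row is thus supported on the union of $o_{\mathbb P}(n)$ columns and $o_{\mathbb P}(n)$ rows. Its rank is $o_{\mathbb P}(n)$. The other entries of a row are at most $1/R$ and have sum at most one, so their Euclidean norm is at most $R^{-1/2}$. Apply Lemma 3.1 and let $R\to\infty$. ∎

## 7. Proof of Theorem 2.4 on rank collapse

### 7.1. Upper bounds for $\alpha>1+\sqrt2$

We write $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues.

**Lemma 7.1.** *Let $V_1,\dots,V_m$, $m\ge2$, be iid square integrable vectors in a separable Hilbert space. Put $\Sigma=\mathbb E\,V_1\otimes V_1$ and $\widehat\Sigma=\sum_iV_i\otimes V_i$. Then*
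$$
\mathbb E\lambda_2(\widehat\Sigma)\le2m\lambda_2(\Sigma)+C\log m\ \mathbb E\max_i\|V_i\|^2. \tag{7.1}
$$
*Moreover, for some random variable $Y\ge0$,*
$$
\sum_{l\ge2}\lambda_l(\widehat\Sigma)^2\le\sum_i\|V_i\|^4+Y,\qquad \mathbb EY\le m^2\sum_{l\ge2}\lambda_l(\Sigma)^2. \tag{7.2}
$$

*Proof.* Let $P$ project off a top eigenvector of $\Sigma$. By interlacing, $\lambda_{l+1}(\widehat\Sigma)\le\lambda_l(P\widehat\Sigma P)$. This gives (7.2) with $Y=\sum_{i\ne i'}\langle PV_i,PV_{i'}\rangle^2$.

For fixed vectors $v_i$ and independent signs $\epsilon_i$, Rudelson's inequality [22], applied in the span of the $v_i$, states that
$$
\mathbb E\Big\|\sum_i\epsilon_i\,v_i\otimes v_i\Big\|\le C\sqrt{\log m}\,\max_i\|v_i\|\,\Big\|\sum_iv_i\otimes v_i\Big\|^{1/2}.
$$
By symmetrization, $x=\mathbb E\|P\widehat\Sigma P\|$ satisfies
$$x\le m\lambda_2(\Sigma)+C\big(x\log m\ \mathbb E\max_i\|V_i\|^2\big)^{1/2}.$$
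This implies (7.1). ∎

Put $X_{ij}=n^{-1}e^{\beta S_{ij}-\beta_i^2/2}$ and $v_n=e^{\beta^2}/n=n^{-1+2/\alpha^2+o(1)}$. Given $\mathbf q_i$, the row $\mathbf X_i$ has independent nonnegative entries whose means sum to one. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
$$
\mathbb P\Big(\sum_jX_{ij}<\tfrac12\ \Big|\ \mathbf q_i\Big)\le\exp\big(-ne^{-\beta_i^2}/8\big).
$$
By (3.1), all row sums are at least $1/2$ with probability tending to one. On that event, $s_l(\mathbf A)\le2s_l(\mathbf X)$ for all $l$.

We apply Lemma 7.1 twice. Given the keys, the rows $\mathbf X_i$ are iid. Their second moment matrix is the Gram matrix of $V_1,\dots,V_n$, where $V_j$ is $X_{1j}$ viewed as an $L^2$ function of $\mathbf q_1$. This Gram matrix has the same nonzero eigenvalues as $\sum_jV_j\otimes V_j$, and the $V_j$ are again iid.

The operator $\mathbb E\,V_1\otimes V_1$ has kernel $n^{-2}e^{\beta^2\langle\mathbf q,\mathbf q'\rangle/d}$. By Mehler's formula, after rescaling each coordinate, its eigenvalues are

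$$
n^{-2}(1+\varrho^2)^{d/2}\varrho^{\,\nu_1+\dots+\nu_d},\quad \nu\in\mathbb N_0^d,\qquad\text{where }\ \frac{\varrho}{1+\varrho^2}=\frac{\beta^2}d,\quad 0<\varrho<1. \tag{7.3}
$$

Here $\varrho\sim\beta^2/d\to0$ and $d\varrho^2=O(1)$.

Since $\beta^4/d=O(1)$, we have $\mathbb Ee^{c\beta_1^2}=(1-2c\beta^2/d)^{-d/2}\asymp e^{c\beta^2}$ for each fixed real $c$. Gaussian integration also gives $\|V_j\|^2\le Cn^{-2}\exp(-\beta^2+2\beta^2\|\mathbf k_j\|^2/d)$. Hence, for fixed $s\ge1$,

$$
\mathbb E\big(n\|V_1\|^2\big)^s\le C_sv_n^s,\qquad \mathbb EX_{11}^s=n^{-s+(s^2-s)/\alpha^2+o(1)}. \tag{7.4}
$$

Taking $s$ large shows that $p\,\mathbb E\max_j\|V_j\|^2\le v_nn^{o(1)}$.

To bound the rows, fix $\varepsilon>0$ and let $u_n=n^{-\eta(\alpha)+\varepsilon}$. Choose $s=\sqrt2\alpha$ if $\alpha<\infty$, and $s=4$ otherwise. For large $n$, (7.4) gives $n^2\mathbb EX_{11}^s\le u_n^s$, and we also have $v_n\le u_n^2$. Consequently,
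$$\sum_{i,j}\mathbb E[X_{ij}^2;X_{ij}>u_n]\le Cu_n^2.$$
Given $\mathbf q_i$, the sum $\sum_jX_{ij}^2\mathbf 1_{\{X_{ij}\le u_n\}}$ has independent terms bounded by $u_n^2$, and its mean is at most $e^{\beta_i^2}/n$. Its unconditional $l$-th moment is therefore $O(u_n^{2l})$ for every $l$. Since $l$ and $\varepsilon$ are arbitrary, $\mathbb E\max_i\|\mathbf X_i\|^2\le n^{-2\eta(\alpha)+o(1)}$.

Two applications of (7.1), together with (7.3), now give

$$
\mathbb E\,s_2(\mathbf X)^2\le C\beta^2/d+n^{-2\eta(\alpha)+o(1)}. \tag{7.5}
$$

Since $0<\eta(\alpha)\le1/2$, this proves $s_2(\mathbf A)\to0$. It also proves the upper bound on the exponent when $d\ge n^{1-o(1)}$.

Suppose next that $\kappa=0$, so that $d\varrho^2\to0$. Two applications of (7.2) give $\sum_{l\ge2}s_l(\mathbf X)^4\le\sum_i\|\mathbf X_i\|^4+Y$, where
$$
\mathbb EY\le Cnv_n^2+C(1+\varrho^2)^d\big[(1-\varrho^2)^{-d}-1\big]\to0.
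$$
In $\sum_i\|\mathbf X_i\|^4$, the terms with two different columns have total mean $O(nv_n^2)\to0$. For the others, take $s=2+\sqrt2<4$ in (7.4):
$$
\mathbb E\sum_{i,j}X_{ij}^s=n^{-\sqrt2\,[1-(1+\sqrt2)^2/\alpha^2]+o(1)}\to0.
$$
Thus $\sum_{i,j}X_{ij}^4\to0$, and so $\sum_{l\ge2}s_l(\mathbf A)^4\to0$, in probability. The rows of $\mathbf A$ sum to one, which gives $s_1(\mathbf A)^2\ge p/n$. Hence $\operatorname{sr}\to1$.

### 7.2. Lower bounds from large scores

Now let $\alpha\in[0,\infty]$. Fix $\vartheta\in(\sqrt2,2)$ and put $u=\vartheta\sqrt{\log n}$ and $\tilde\beta_i=\min(\beta_i,\sqrt{2\log n})$. Condition on queries satisfying (3.1). Call $(i,j)$ a *peak* if $G_{ij}>u$. Call a peak *good* if

$$
\max_{l\ne j}G_{il}\le t+1\qquad\text{and}\qquad\sum_{l\ne j}e^{\tilde\beta_iG_{il}}\le n\,e^{\tilde\beta_i^2/2}\log n.
$$

The expected number of peaks is $N_n=pn\bar\Phi(u)=n^{2-\vartheta^2/2+o(1)}$. By Bonferroni's inequality and (3.2), a column contains a peak with probability $(1-o(1))p\bar\Phi(u)$. The columns are independent, so at least $N_n/2$ of them contain a peak with probability tending to one.

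The entries within a row are independent too. By a union bound and Markov's inequality, the expected number of peaks that are not good is $o(N_n)$. With probability tending to one, there are thus at least $N_n/4$ good peaks in distinct columns. They lie in distinct rows because $u>t+1$.

Let $a=\max(\alpha,1)$. At a good peak, every other $G_{il}$ in its row is less than $u$. Therefore, uniformly over good peaks,

$$
A_{ij}\ge\Big(1+\sum_{l\ne j}e^{\tilde\beta_i(G_{il}-u)}\Big)^{-1}\ge\big(1+n^{1-\sqrt2\vartheta/a+1/a^2+o(1)}\big)^{-1}. \tag{7.6}
$$

Also $A_{il}/A_{ij}\le e^{-\beta_i(u-t-1)}\to0$ for $l\ne j$. So the submatrix on any fixed number $m$ of these peaks is a diagonal matrix times $\mathbf I+o(1)$. It follows that $s_m(\mathbf A)$ is at least $1-o(1)$ times the right side of (7.6).

For $\alpha>1+\sqrt2$, let $\vartheta\uparrow2$. Theorem 2.1 also gives $s_2(\mathbf A)\ge cb_n=n^{-1/2+1/\alpha^2+o(1)}$ with probability tending to one. Together these bounds show that $\log s_2(\mathbf A)/\log n\ge-\eta(\alpha)-o_{\mathbb P}(1)$. Part 1 is proved.

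For $\alpha<1+\sqrt2$, the exponent in (7.6) is negative when $\vartheta$ is close to $2$. Hence $s_m(\mathbf A)\ge1-o_{\mathbb P}(1)$ for every fixed $m$. Moreover, with probability tending to one,

$$
\sum_ls_l(\mathbf A)^4\ge\sum_i\|\mathbf A_i\|^4\ge N_n/8. \tag{7.7}
$$

### 7.3. The largest singular value

Since $N_n$ grows like a positive power of $n$, it remains to show that $s_1(\mathbf A)\le n^{o(1)}$ with probability tending to one. By Schur's test, $s_1(\mathbf A)^2\le\max_j\sum_iA_{ij}$.

In each row, the variables $\bar\Phi(G_{ij})$ are iid uniform. With probability tending to one, all their spacings, in all rows, are at most $3\log n/n$. The $l$-th largest entry of a row of $\mathbf A$ is at most $1/l$. On this event, Mills' ratio gives
$$
A_{ij}\le\psi(G_{ij}),\qquad \psi(g)=\min\Big\{1,\frac{3\log n}{n\bar\Phi(g)}\Big\}\le\frac{C\log^2n}{n}\,\min\{n,e^{g_+^2/2}\}.
$$

Condition on a key with $\|\mathbf k_j\|^2\le(1+\delta_n)d$. The variables $\psi(G_{ij})$, $i\le p$, are then iid with values in $[0,1]$. The cap bound gives
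$$\mathbb P\big(e^{(G_{ij})_+^2/2}>x\mid\mathbf k_j\big)\le x^{-1/(1+\delta_n)},\qquad x\ge1.$$
Integrating over $1\le x\le n$ shows that $\sum_i\psi(G_{ij})$ has mean at most some $\Lambda_n=n^{o(1)}$. By Chernoff's bound, the sum exceeds $2\Lambda_n+2\log n$ with probability at most $n^{-2}$. A union bound over the columns, with (3.1), proves the bound on $s_1(\mathbf A)$. In view of (7.7), $\operatorname{sr}\to\infty$. ∎
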